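\documentclass[12pt]{iopart}
\usepackage{amsfonts}
\usepackage{amssymb}
\newcommand{\eq}{\begin{equation}}
\newcommand{\qe}{\end{equation}}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Res}{\mathrm{Res}}

\begin{document}
\title{A unitarity obstruction to SLE for domain walls in the Ashkin-Teller model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask which Schramm-Loewner evolutions can describe the spin interfaces of the critical Ashkin-Teller model. For a reflection-symmetric nearest-neighbour model whose partition function has the standard conformal form, with central charge $c$ and boundary weight $h$, we prove that convergence to $\SLE_\kappa$ forces $(c-c_\kappa,h-h_\kappa)$ to be a unitary highest weight of the Virasoro algebra. Given the $c=1$ description of the critical line, it follows that strictly between the Ising and four-state Potts points the symmetric interface is not $\SLE_\kappa$ for any $\kappa$ other than, possibly, the percolation value 6. Under the usual mixing bound we also exclude every $\SLE_\kappa(\rho_-,\rho_+)$ with fractal dimension strictly between $11/8$ and $3/2$. At the Potts point the only admissible simple curve of type $\SLE_\kappa$ is $\SLE_4$.
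\end{abstract}

\maketitle

\section{Introduction}
Two-dimensional critical systems are described in two complementary ways. Conformal field theory (CFT) gives their partition functions and local correlations. Schramm-Loewner evolution ($\SLE$) gives those random curves that are conformally invariant and have the domain Markov property \cite{schramm}. For $\kappa\le8$ the curve $\SLE_\kappa$ has dimension $D=1+\kappa/8$ \cite{beffara}. Its central charge and boundary weight are
\eq
c_\kappa=1-\frac{3(4-\kappa)^2}{2\kappa}\;,\qquad h_\kappa=\frac{6-\kappa}{2\kappa}\;.
\qe
If a model has degrees of freedom that the curve does not fix, $c_\kappa$ need not equal the central charge $c$ of the model, and it is not clear which $\kappa$ can occur.

The Ashkin-Teller (AT) model \cite{AT} is the natural test case. Each site carries two Ising spins, and each bond has weight $e^{S_{ij}}$, with
\eq
S_{ij}=\beta(\sigma_i\sigma_j+\tau_i\tau_j)+\alpha\,\sigma_i\sigma_j\tau_i\tau_j\;.
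\label{eq:weight}
\qe
On the triangular lattice the critical line is $e^{4\alpha}(e^{4\beta}-1)=2$. It is described by the $c=1$ orbifold CFT \cite{yang}, whose radius $r$ is related to the thermal exponent by $1/\nu=2-2/r^2$. The Ising, Fateev-Zamolodchikov (FZ) and four-state Potts points are $r^2=2,3,4$. The symmetric interface, called $12|34$, is the domain wall of $\sigma$ obtained by fixing $\sigma=\pm1$ on two boundary arcs and leaving $\tau$ free. The interface $1|234$ separates one spin state from the other three.

At the Ising point the $12|34$ interface converges to $\SLE_3$ \cite{ising}. The value $\kappa=10/3$ was proposed for the FZ point \cite{santachiara}, and $\kappa=4$ for the Potts point \cite{GC}. Caselle, Lottini and Rajabpour \cite{CLR} measured $\kappa$ at six critical points, both from $D$ and from Schramm's left-passage formula. The two values agreed only at the Ising point. They concluded that the $12|34$ interface is not $\SLE_\kappa$ elsewhere, and left open whether it is an $\SLE_\kappa(\rho,\rho)$. For the $1|234$ interface at the Potts point both methods gave $\kappa\simeq3.45$. Further dimensions were measured in \cite{PS}, while Ikhlef and Rajabpour \cite{IR2} found numerical support for $\SLE_\kappa$ with modified boundary conditions. Recent rigorous work identifies the limits of the six-vertex height function, the $q=4$ random-cluster model and the AT currents \cite{ADHLM,currents}, and a continuum construction of the $\sigma$ interfaces is conjectured in \cite{AHL}. To our knowledge, whether these interfaces are $\SLE$ has been examined only numerically.

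In this paper we answer the question analytically, for the whole interval and also for the processes with force points. We show that what is left of the central charge after subtracting that of the curve, $c-c_\kappa$, must be a unitary central charge. Since there is none between $0$ and $1/2$, a model with $c=1$ cannot have an $\SLE$ interface with $3<\kappa<4$. The input is the standard CFT form of the partition function and, for force points, a mixing bound. We state both precisely and take them as hypotheses.

A splitting of the central charge is familiar from the coset construction \cite{GKO}, and it was observed for the $\SLE$ processes coupled to Wess-Zumino-Witten models in \cite{BGLW,koshida}. The new point here is that a unitary remainder is \emph{necessary}, with no extended symmetry and no second stress tensor assumed. We use reflection positivity \cite{FILS} and the relation between Loewner chains and Virasoro matrix elements found by Bauer and Bernard \cite{BB}; see \cite{BJ} for related forms built from $\SLE$ loops.

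Section 2 fixes the setting and states the result. Section 3 derives unitarity from the positivity of a kernel. Section 4 proves that positivity for the residual kernel and applies it to the AT model. Section 5 discusses the scope of the conclusions.

\section{Definitions and procedure}
Consider any model on the triangular or square lattice of mesh $\delta$, with finitely many spin values and non-negative nearest-neighbour weights. We require invariance under reflection in a lattice row, taken as the real axis. The spin values are split into two classes, one imposed on each boundary arc, and $\gamma$ is the resulting interface. On the square lattice, ambiguous plaquettes are always resolved in favour of the same class.

We start from the unit disc with endpoints $\pm i$ and use the coordinate $w=i(i-z)/(i+z)$. The domain becomes the upper half-plane $\HH$, the endpoints become $0$ and $\infty$, and the reflection becomes $w\mapsto w^*=1/\bar w$.

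The domain will be deformed near its endpoints. A \emph{marked hull} $P=(K,x)$ consists of a compact set $K$ with $\HH\setminus K$ simply connected and a boundary point (prime end) $x$ of $\HH\setminus K$, both in $|w|<1$. It is encoded by the conformal map
\eq
f_P:\HH\setminus K\to\HH\;,\qquad f_P(x)=0\;,\qquad f_P(w)=w+O(1)\quad(w\to\infty)\;,
\qe
extended by Schwarz reflection. Convergence of marked hulls means uniform convergence of $f_P$ outside a disc of radius less than one. The empty hull marked at $0$ is written $\emptyset$. We call $P$ \emph{regular} if it lies in $|w|<1/2$ and $\HH\setminus K$ has a piecewise smooth simple boundary. Regular hulls are dense among those in $|w|<1/2$.

Two marked hulls $P=(K,x)$ and $Q=(K',x')$ define the domain $\Omega_{P,Q}=\HH\setminus(K\cup K'^*)$, with endpoints $x$ and $x'^*$. We discretize it so that the half above the row depends only on $P$, and the other half is the mirror image of the one chosen for $Q$. Its partition function is $Z_\delta(P,Q)$. Let $\theta\gamma$ be the reflected curve with reversed orientation. It has the law of the interface in $\Omega_{Q,P}$.

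Put $\phi_Q(w)=1/f_Q(1/w)$. Let $\Phi:\Omega_{P,Q}\to\HH$ send the endpoints to $0$ and $\infty$, normalized by $\Phi\circ\phi_Q^{-1}(w)=w+O(1)$ at infinity. We define
\eq
\chi=\Phi\circ f_P^{-1}\;,\qquad \lambda=\chi'(0)\;,\qquad B_{c,h}(P,Q)=\lambda^h\,e^{c\,m/2}\;,
\label{eq:B}
\qe
where $m$ is the Brownian loop measure \cite{LW} of the loops in $\HH$ that meet both $K$ and $K'^*$. The factor $\lambda$ is a cross-ratio of the Poisson kernels between the endpoints in four domains. The kernel $B_{c,h}$ is continuous and symmetric, and $B_{c,h}(P,\emptyset)=1$. Note that
\eq
B_{c,h}/B_{c',h'}=B_{c-c',h-h'}\;.
\label{eq:ratio}
\qe

The two hypotheses are the following.

\medskip\noindent
(C) \emph{For regular $P$ and $Q$,}
\eq
\lim_{\delta\to0}\frac{Z_\delta(P,Q)\,Z_\delta(\emptyset,\emptyset)}{Z_\delta(P,\emptyset)\,Z_\delta(\emptyset,Q)}=B_{c,h}(P,Q)\;.
\qe
(M) \emph{For each regular $P$ there is a constant $C$ such that, in $\Omega_{P,P}$ and for small $\delta$, $\PP(A\cap A')\le C\,\PP(A)\PP(A')$ whenever $A$ and $A'$ depend only on the spins in $|w|\le4/5$ and in $|w|\ge5/4$ respectively.}
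\medskip

Hypothesis (C) says that the model is a CFT of central charge $c$, with a boundary-changing operator of weight $h$ at each endpoint. All non-universal bulk and boundary terms cancel in the ratio. It makes no reference to the curve. Hypothesis (M) is the usual quasi-independence of separated regions.

We need three known facts about $\SLE$. If $\eta$ is an initial segment of a curve started at the mark of $P$, we write $P\eta$ for the enlarged hull marked at the tip. All segments are stopped before leaving $|w|\le3/4$.

First, when $P$ grows by Loewner's equation $\partial_tg=2/(g-W_t)$, one has \cite{LW}
\eq
\partial_t m=-\frac13\,S\chi(0)\;,
\label{eq:loop}
\qe
where $S$ is the Schwarzian derivative.

Secondly, let $\mu_P$ be the law of $\SLE_\kappa$ in $\Omega_{P,\emptyset}$, and write $B_\kappa=B_{c_\kappa,h_\kappa}$. The initial segment of $\SLE_\kappa$ in $\Omega_{P,Q}$ has density
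\eq
B_\kappa(P\eta,Q)/B_\kappa(P,Q)
\label{eq:restriction}
\qe
with respect to $\mu_P$ \cite{LSW,commutation}. For $\SLE_\kappa(\rho_-,\rho_+)$, with $\rho_\pm>-2$ and force points started next to the mark, we again write $\mu_P$ for the law in $\Omega_{P,\emptyset}$. The density is then $Y(P\eta,Q)/Y(P,Q)$, where
\eq
\fl Y=B_\kappa\,\Big[\frac{\chi(o_+)-\chi(o_-)}{o_+-o_-}\Big]^{\frac{\rho_+\rho_-}{2\kappa}}\prod_\pm\chi'(o_\pm)^{\frac{\rho_\pm(\rho_\pm+4-\kappa)}{4\kappa}}\Big[\frac{\chi(o_\pm)}{o_\pm}\Big]^{\frac{\rho_\pm}{\kappa}}
\label{eq:Y}
\qe
and $o_\pm$ are the images of the force points under $f_{P\eta}$. This is (\ref{eq:restriction}) multiplied by the ratio of the martingales of \cite{SW} in the two domains; see \cite{dubedat} for one force point. Since $Y$ is smooth at $o_\pm=0$, It\^o's formula also applies through collisions. At the start $o_\pm=0$, so that
\eq
\fl Y(P,Q)=B_{c_\kappa,h_{\kappa,\rho}}(P,Q)\;,\qquad h_{\kappa,\rho}=\frac{(\rho_-+\rho_++2)(\rho_-+\rho_++6-\kappa)}{4\kappa}\;.
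\label{eq:hrho}
\qe

Thirdly, fix a simple curve from the starting point that otherwise avoids the boundary, and $\epsilon>0$. With positive probability, each of these processes comes within $\epsilon$ of the end of that curve before leaving its $\epsilon$-neighbourhood \cite[Lemma 2.3]{MW}.

A pair $(c,h)$ is called \emph{unitary} if the Shapovalov form on the Virasoro Verma module with these parameters is positive semidefinite. By the theorem of Friedan, Qiu and Shenker \cite{FQS}, this implies $h\ge0$, and either $c\ge1$ or $c=1-6/[p(p+1)]$ with integer $p\ge2$. Moreover $c=0$ requires $h=0$, and $c=1/2$ requires $h\in\{0,1/16,1/2\}$.

Below, ``converges'' means convergence in law as a curve up to reparametrization, in every regular $\Omega_{P,Q}$, along one sequence of meshes. Our main result is:

\medskip\noindent
\textbf{Theorem.} \emph{Assume} (C).

(i) \emph{If the interface converges to $\SLE_\kappa$, then $(c-c_\kappa,\,h-h_\kappa)$ is unitary.}

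(ii) \emph{If} (M) \emph{also holds and the interface converges to $\SLE_\kappa(\rho_-,\rho_+)$ with $\kappa<8$ and $\rho_\pm>-2$, then $(c-c_\kappa,\,h-h_{\kappa,\rho})$ is unitary.}
\medskip

The procedure is to let the curve enclose the deformation $P$, so that the rest of the curve no longer feels it. Whatever dependence on $P$ remains is carried by the residual kernel (\ref{eq:ratio}).

\section{Unitarity from the partition function}
A kernel is called \emph{positive} if all its finite matrices are positive semidefinite. A \emph{test function} is a bounded measurable function of the curve stopped on leaving $|w|\le3/4$. Stopping is almost surely continuous for all but countably many radii. If $3/4$ is exceptional for one of the finitely many laws involved, we change it slightly. We write $\EE_{P,Q}$ for the limiting expectation in $\Omega_{P,Q}$.

We first show that, for regular hulls and real test functions,
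\eq
\big\langle(P,F),(Q,G)\big\rangle=B_{c,h}(P,Q)\;\EE_{P,Q}\big[F(\gamma)\,G(\theta\gamma)\big]
\label{eq:RP}
\qe
is a positive kernel. The initial segment of the interface is determined by the spins above the row, and no bond crosses the row. Let $\xi$ be the configuration on the row and $\omega(\xi)\ge0$ the weight of its own bonds. Let $\Psi_{P,F}(\xi)$ be the sum, over the spins above the row, of $F$ times the remaining weights of that half. Then
\eq
Z_\delta(P,Q)\,\EE^\delta_{P,Q}\big[F(\gamma)G(\theta\gamma)\big]=\sum_\xi\omega(\xi)\,\Psi_{P,F}(\xi)\,\Psi_{Q,G}(\xi)\;,
\qe
which is a Gram kernel. It stays positive after multiplication by $Z_\delta(\emptyset,\emptyset)/[Z_\delta(P,\emptyset)Z_\delta(Q,\emptyset)]$. Letting $\delta\to0$ and using (C) proves the claim for continuous test functions, and $L^2$ approximation gives the rest.

Next we prove, for arbitrary real $c$ and $h$:

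\medskip\noindent
\textbf{Lemma.} \emph{If $B_{c,h}$ is positive on regular hulls, then $(c,h)$ is unitary.}
\medskip

The matrix-element formula behind this is due to \cite{BB}; we derive the version that we need. By continuity, $B=B_{c,h}$ is positive on all marked hulls in $|w|<1/2$. Consider the two flows $\partial_sf=-u(f)$ with
\eq
u_1(w)=1\;,\qquad u_2(w)=-2/w\;.
\qe
The first moves the mark and the second grows a slit. For a word $I=(i_1,\dots,i_k)$, let $P_I(s)$ be obtained from $\emptyset$ by applying these flows in that order, for small times $s_1,\dots,s_k\ge0$. Let $v$ be the highest-weight vector of the Verma module, with $\langle v,v\rangle=1$. Put $T[\sum a_nw^{n+1}]=\sum a_nL_n$ and $X_I=T[u_{i_1}]\cdots T[u_{i_k}]$. We claim that
\eq
\partial_{s_1}\cdots\partial_{s_k}\,\partial_{t_1}\cdots\partial_{t_l}\,B\big(P_I(s),P_J(t)\big)\Big|_{s=t=0}=\langle X_Jv,X_Iv\rangle\;.
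\label{eq:gram}
\qe

The left side is well defined. For small complex $s$ and $t$, the maps $f_P$ and $\phi_Q$ are holomorphic in the parameters and close to the identity near the unit circle. The maps $\chi$ and $\Phi\circ\phi_Q^{-1}$ are the normalized solution of the welding problem for $\phi_Q\circ f_P^{-1}$, so they too are holomorphic in the parameters \cite{AB}. By (\ref{eq:loop}) the same holds for $m$, and hence $B$ is analytic at $s=t=0$.

A germ $\phi(w)=w+O(w^2)$ acts on the Verma module by an operator $R_\phi$, which equals $e^{T[a]}$ when $\phi$ is the time-one flow of $a(w)=O(w^2)$. One has $R_{\phi\circ\psi}=R_\phi R_\psi$ and the transformation law of the stress tensor \cite{BB},
\eq
\fl R_\phi\,T[u]\,R_\phi^{-1}=T[\phi_*u]+\frac{c}{12}\Res_0(u\,S\phi)\;,\qquad\phi_*u=(u\phi')\circ\phi^{-1}\;.
\label{eq:T}
\qe
Set $\hat\chi=\chi/\lambda$ and define the linear form $\ell=\langle v,R_{\hat\chi}\,\cdot\,\rangle$, for which $\ell(v)=1$.

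Let $P$ evolve by the flow $u$, with $Q$ fixed. Then $\Phi$ evolves by a translation and a Loewner flow. Differentiating $\lambda\,\hat\chi\circ f_P=\Phi$ gives
\eq
\fl\partial_s\hat\chi=u\hat\chi'-q\circ\hat\chi\;,\qquad q(w)=\frac{q_{-1}}{w}+q_0+q_1w\;,\qquad q_1=\partial_s\log\lambda\;.
\qe
Thus $\hat\chi_*u=q+a$, where $a=(\partial_s\hat\chi)\circ\hat\chi^{-1}=O(w^2)$. We have $\partial_sR_{\hat\chi}=T[a]R_{\hat\chi}$ and $\langle v,T[q]\,\cdot\,\rangle=hq_1\langle v,\cdot\,\rangle$. Therefore (\ref{eq:T}) yields
\eq
\ell\circ T[u]=\partial_s\ell+\Big(hq_1+\frac{c}{12}\Res_0(u\,S\chi)\Big)\ell\;.
\qe
The residue is $0$ for $u_1$ and $-2S\chi(0)$ for $u_2$. By (\ref{eq:B}) and (\ref{eq:loop}), the bracket equals $\partial_s\log B$ in both cases. Hence
\eq
\partial_s(B\ell)=B\,\ell\circ T[u]\;.
\qe
We apply this to $s_k,\dots,s_1$ in turn and evaluate on $v$. At $P=\emptyset$ we have $B=1$ and $\hat\chi=\phi_Q$, so the $s$ derivatives give $\langle v,R_{\phi_Q}X_Iv\rangle$.

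For $Q=P_J(t)$, the map $\phi_Q$ is a composition of flows of the inverted fields $w^2u(1/w)$, namely $w^2$ and $-2w^3$. So
\eq
R_{\phi_Q}=e^{t_lT[u_{j_l}]^\dagger}\cdots e^{t_1T[u_{j_1}]^\dagger}\;,\qquad L_n^\dagger=L_{-n}\;,
\qe
and the $t$ derivatives give (\ref{eq:gram}). As a check, two moved marks give $B=(1-st)^{-2h}$ and two slits give $B=1+4st(4h+c/2)+\cdots$, in agreement with the norms of $L_{-1}v$ and $2L_{-2}v$.

The derivatives in (\ref{eq:gram}) are limits of finite differences, so positivity of $B$ makes the matrix $\langle X_Jv,X_Iv\rangle$ positive semidefinite. Since $L_{-1}$ and $L_{-2}$ generate all $L_{-n}$, the vectors $X_Iv$ span the module. This proves the lemma.

\section{Residual central charge and $\SLE_\kappa$}
Let $P_0$ be the half-disc of radius $1/2$ marked at $i/2$, so that $f_{P_0}(w)=w+1/(4w)$. Given a regular $P$, choose a simple curve from its mark as follows. It runs inside the half-disc to within $1/n$ of $-1/2$, follows the semicircle to within $1/n$ of $1/2$, and returns closely along the outer side to within $1/n$ of $i/2$.

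Let $A_{P,n}$ be the event that $\gamma$ follows this curve in a sufficiently thin tube, and stop $\gamma$ near the end of the tube. By the third fact of section 2, $\mu_P(A_{P,n})>0$. The hull $P$ and the two force points now lie behind openings of width $O(1/n)$. Hence, uniformly on $A_{P,n}$,
\eq
P\eta\to P_0\;,\qquad o_\pm\to f_{P_0}(\pm1/2)=\pm1\qquad(n\to\infty)\;.
\label{eq:shield}
\qe
The limit does not depend on $P$. Our test functions will be $F_{P,n}=\mathbf{1}_{A_{P,n}}/\mu_P(A_{P,n})$.

\subsection{Curves without force points}
Suppose that the limit is $\SLE_\kappa$. By the symmetry $\theta$ it is reversible. Let $\eta$ and $\eta'$ be initial segments of $\gamma$ and $\theta\gamma$ in $\Omega_{P,Q}$. The density of $\eta$ is (\ref{eq:restriction}). Given $\eta$, the image under $\theta$ of the remaining curve is $\SLE_\kappa$ in $\Omega_{Q,P\eta}$. So $\eta'$ has conditional density $B_\kappa(Q\eta',P\eta)/B_\kappa(Q,P\eta)$ with respect to $\mu_Q$. Multiplying, we recover the known joint law of the two ends \cite{commutation},
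\eq
\frac{B_\kappa(P\eta,Q\eta')}{B_\kappa(P,Q)}\;\mu_P(\rmd\eta)\,\mu_Q(\rmd\eta')\;.
\label{eq:twoends}
\qe
Inserting this in (\ref{eq:RP}), and using (\ref{eq:ratio}) and (\ref{eq:shield}), we find
\eq
\big\langle(P,F_{P,n}),(Q,F_{Q,n})\big\rangle\;\to\;B_\kappa(P_0,P_0)\;B_{c-c_\kappa,h-h_\kappa}(P,Q)\;.
\qe
The first factor is a positive constant. So $B_{c-c_\kappa,h-h_\kappa}$ is positive on regular hulls, and the lemma gives part (i) of the theorem.

\subsection{Curves with force points}
For $\SLE_\kappa(\rho_-,\rho_+)$ we do not use a formula for the joint law of the two ends. Instead we enclose one hull at a time. Write $B'=B_{c-c_\kappa,h-h_{\kappa,\rho}}$, and fix a finite family of regular hulls that contains $\emptyset$. The kernel (\ref{eq:RP}) defines a Hilbert space $\mathcal{H}$. Let $\mathcal{H}_Q$ be the closed span of the vectors $(Q,G)$. Continuous $G$ are dense in it, because $\|(Q,G)\|^2\le B_{c,h}(Q,Q)\,\EE_{Q,Q}[G^2]$.

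Let $G$ be continuous. Given $\eta$, the remaining curve is the image under $\Phi^{-1}$ of an $\SLE_\kappa(\rho_-,\rho_+)$ in $\HH$ with force points $\chi(o_\pm)$. By (\ref{eq:shield}), these points converge to non-zero limits, and $\Phi^{-1}$ converges uniformly on the part corresponding to $|w|\ge1$.

The law of the far end is weakly continuous in these data. Indeed, after a time change the ratio of the two force points is a non-degenerate one-dimensional diffusion. With probability $1-o(1)$ it hits its limiting initial value within time $o(1)$. From then on, the curve is the image of the limiting process under a conformal map that tends to the identity.

Consequently $\EE_{P,Q}[G(\theta\gamma)\,|\,\eta]$ converges, uniformly on $A_{P,n}$, to a number $E_Q(G)$ that does not depend on $P$. Likewise $Y(P\eta,Q)$ converges to a number $Y_Q$ that does not depend on $P$. With (\ref{eq:Y}) and (\ref{eq:hrho}) we obtain
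\eq
\big\langle(P,F_{P,n}),(Q,G)\big\rangle\;\to\;B'(P,Q)\;Y_Q\,E_Q(G)\;.
\label{eq:oneend}
\qe
Hypothesis (M) passes to the limit and gives
\eq
\|(P,F_{P,n})\|^2\le C\,B_{c,h}(P,P)\,\big(\EE_{P,P}F_{P,n}\big)^2\;.
\qe
The right side is bounded in $n$, by (\ref{eq:oneend}) with $Q=P$ and $G=1$. So along a subsequence each $(P,F_{P,n})$ converges weakly to a vector $e_P\in\mathcal{H}_P$. Since $B'(\emptyset,Q)=1$, equation (\ref{eq:oneend}) becomes
\eq
\langle e_P,y\rangle=B'(P,Q)\,\langle e_\emptyset,y\rangle\qquad\mbox{for all }y\in\mathcal{H}_Q\;.
\qe
Taking $Q=\emptyset$ and $y=e_\emptyset$ shows that $\langle e_P,e_\emptyset\rangle=\|e_\emptyset\|^2$ for every $P$. Taking $y=e_Q$ then gives
\eq
\langle e_P,e_Q\rangle=B'(P,Q)\,\|e_\emptyset\|^2\;.
\qe
Finally $e_\emptyset\ne0$, because $\langle e_\emptyset,(\emptyset,1)\rangle=1$. Hence $B'$ is positive, and the lemma gives part (ii).

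\subsection{The Ashkin-Teller line}
The boundary conditions $12$ and $34$ are two Neumann states of the orbifold. The lowest weight in the strip between them is $h=1/r^2$ \cite{OA,LCFO}; note that the radius used in those papers is $r/\sqrt2$. The CFT description of the critical line is therefore (C) with
\eq
c=1\;,\qquad h=\frac{1}{r^2}\in\Big[\frac14,\frac12\Big]\qquad\mbox{for }2\le r^2\le4\;.
\qe
Suppose that the $12|34$ interface converges to $\SLE_\kappa$, and apply part (i).
\begin{itemize}
\item If $\kappa\le3$, then $h_\kappa\ge1/2\ge h$. Since $h-h_\kappa\ge0$, we must have $\kappa=3$ and $r^2=2$.
\item If $3<\kappa<16/3$ and $\kappa\ne4$, then $0<1-c_\kappa<1/2$, which is not unitary.
\item If $\kappa=4$, the residual central charge vanishes. Then $h=h_4=1/4$, so $r^2=4$.
\item If $\kappa=16/3$, the residual pair is $(1/2,\,h-1/16)$ with $3/16\le h-1/16\le7/16$, which is not unitary.
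\end{itemize}
For $\kappa>16/3$ we return to (\ref{eq:twoends}) with $P=Q=\emptyset$, and let the slits approximate arbitrary regular hulls in place of $P_0$. This shows that $B_\kappa$ is positive, so $(c_\kappa,h_\kappa)$ is itself unitary, as one would expect. Since here $c_\kappa<1/2$, only $\kappa=6$ remains. That condition alone would not settle the problem, because it allows $\kappa=16/5$, $10/3$, $24/7$ and infinitely many other values between 3 and 4.

The second item does not involve $h$, so by part (ii) it holds for all $\rho_\pm$. We have proved:

\medskip\noindent
\textbf{Corollary.} \emph{Assume} (C) \emph{with $c=1$ and $h=1/r^2$. For $2<r^2<4$, the $12|34$ interface does not converge to $\SLE_\kappa$ for any $\kappa\ne6$. If} (M) \emph{also holds, it does not converge to any $\SLE_\kappa(\rho_-,\rho_+)$ with $3<\kappa<16/3$ and $\kappa\ne4$. In particular, it is no such process of dimension $11/8<D<3/2$.}
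\medskip

The exceptional value $\kappa=6$ means $D=7/4$, while all dimensions measured in \cite{CLR} are below $3/2$. For $\SLE_4(\rho,\rho)$, part (ii) requires $h_{4,\rho}=1/r^2$, that is $\rho=2/r-1$.

The same argument applies to the $1|234$ interface at the Potts point, where $h=1/4$ \cite{GC}. The only value with $\kappa\le16/3$ that it allows is $\kappa=4$. Table \ref{tab} compares these conclusions with the data of \cite{CLR}.

\begin{table}
\caption{\label{tab}Point names and measured values of $8(D-1)$ from \cite{CLR}. The fourth column is $1-c_\kappa$ at the measured central value; no value strictly between $0$ and $1/2$ is unitary. The last column lists the $\kappa\le16/3$ for which the theorem allows $\SLE_\kappa$.}
\begin{indented}
\item[]\begin{tabular}{@{}lllll}
\br
Point name & $r^2$ & $8(D-1)$ & $1-c_\kappa$ & allowed $\kappa$\\
\mr
I & 2 & 3.001(19) & 0.50 & 3\\
C & 2.26 & 3.096(72) & 0.40 & none\\
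B & 2.55 & 3.160(80) & 0.33 & none\\
FZ & 3 & 3.456(40) & 0.13 & none\\
D & 3.80 & 3.920(80) & 0.002 & none\\
4P$_{12|34}$ & 4 & 3.844(8) & 0.009 & 4\\
4P$_{1|234}$ & 4 & 3.464(32) & 0.12 & 4\\
\br
\end{tabular}
\end{indented}
\end{table}

\section{Discussion and conclusions}
We have shown that an $\SLE$ interface must leave a unitary remainder of the central charge and of the boundary weight. At the Ising point the remainder is $(1/2,0)$ and is carried by the spin $\tau$. At the Potts point it is $(0,0)$. The gap between these two central charges is what prevents an $\SLE$ description in between.

This turns the numerical conclusion of \cite{CLR} into an analytic one for the whole open interval, including couplings arbitrarily close to its ends. By Schramm's principle, a conformally invariant limit with $D\ne7/4$ cannot recover the domain Markov property there. The alternative $\SLE_\kappa(\rho,\rho)$ left open in \cite{CLR} is excluded wherever $11/8<D<3/2$. At the FZ point, for instance, the measured value is $D=1.432(5)$. The proposal $\kappa=10/3$ would leave the central charge $1/5$, so it cannot give the law of any AT interface that satisfies (C). By contrast, the $\SLE_4(\rho,\rho)$ proposed for the domain wall of $\sigma\tau$ \cite{IR1} leaves central charge zero and is allowed.

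Two readings of the data at the Potts point should be revised. The value $\kappa\simeq3.45$ for the $1|234$ interface cannot be the parameter of a limiting $\SLE$, although two measurements agree on it. In addition, the Potts point is a second exception for the $12|34$ interface. By (\ref{eq:weight}), a bond crossing the wall has $S_{ij}=-\beta+(\beta-\alpha)\tau_i\tau_j$, which does not depend on $\tau$ when $\alpha=\beta$. The lattice Markov property therefore holds there, and the theorem allows $\SLE_4$. We attribute the observed deviations to logarithmic corrections, but we do not prove convergence at this point.

Finally, we note the limits of the result. Hypotheses (C) and (M) are standard for the critical AT model, but we have not derived them from the lattice. The argument neither computes $D$ nor rules out conformal invariance of the interface. It also leaves $\SLE_6$, and processes with force points and $\kappa=4$, $\kappa\le3$ or $\kappa\ge16/3$, to be excluded by their dimensions.

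For the boundary conditions of \cite{IR2}, in which $\tau$ interacts across the boundary, (C) is not justified. The positivity of $B_\kappa$ does not use (C), so $\kappa$ cannot vary continuously in that setting either. The particular value $10/3$ tested there is not excluded by our argument.

\section*{References}
\begin{thebibliography}{99}
\bibitem{schramm} Schramm O 2000 \emph{Israel J. Math.} \textbf{118} 221
\bibitem{beffara} Beffara V 2008 \emph{Ann. Probab.} \textbf{36} 1421
\bibitem{AT} Ashkin J and Teller E 1943 \emph{Phys. Rev.} \textbf{64} 178
\bibitem{yang} Yang S-K 1987 \emph{Nucl. Phys.} B \textbf{285} 183
\bibitem{ising} Chelkak D, Duminil-Copin H, Hongler C, Kemppainen A and Smirnov S 2014 \emph{C. R. Math.} \textbf{352} 157
\bibitem{santachiara} Santachiara R 2008 \emph{Nucl. Phys.} B \textbf{793} 396
\bibitem{GC} Gamsa A and Cardy J 2007 \emph{J. Stat. Mech.} P08020
\bibitem{CLR} Caselle M, Lottini S and Rajabpour M A 2011 \emph{J. Stat. Mech.} P02039 (arXiv:0907.5094)
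\bibitem{PS} Picco M and Santachiara R 2011 \emph{Phys. Rev.} E \textbf{83} 061124
\bibitem{IR2} Ikhlef Y and Rajabpour M A, Spin interfaces in the Ashkin-Teller model and SLE, arXiv:1111.3197
\bibitem{ADHLM} Averous E, Duminil-Copin H, He T, Lammers P and Manolescu I 2026 arXiv:2610.07454 and arXiv:2610.08507
\bibitem{currents} OpenAI 2026 The joint scaling limit of critical Ashkin-Teller currents, preprint, github.com/openai/math
\bibitem{AHL} Alcalde L\'opez T, Heeney L and Lis M 2026 arXiv:2602.05886
\bibitem{GKO} Goddard P, Kent A and Olive D 1986 \emph{Commun. Math. Phys.} \textbf{103} 105
\bibitem{BGLW} Bettelheim E, Gruzberg I A, Ludwig A W W and Wiegmann P 2005 \emph{Phys. Rev. Lett.} \textbf{95} 251601
\bibitem{koshida} Koshida S 2018 arXiv:1809.09432
\bibitem{FILS} Fr\"ohlich J, Israel R, Lieb E H and Simon B 1978 \emph{Commun. Math. Phys.} \textbf{62} 1
\bibitem{BB} Bauer M and Bernard D 2004 \emph{Ann. Henri Poincar\'e} \textbf{5} 289 (math-ph/0305061)
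\bibitem{BJ} Baverez G and Jego A 2024 arXiv:2407.09080; Gordina M, Qian W and Wang Y 2024 arXiv:2407.09426
\bibitem{LW} Lawler G F and Werner W 2004 \emph{Probab. Theory Relat. Fields} \textbf{128} 565
\bibitem{LSW} Lawler G F, Schramm O and Werner W 2003 \emph{J. Amer. Math. Soc.} \textbf{16} 917
\bibitem{commutation} Dub\'edat J 2007 \emph{Commun. Pure Appl. Math.} \textbf{60} 1792; Zhan D 2008 \emph{Ann. Probab.} \textbf{36} 1472
\bibitem{SW} Schramm O and Wilson D B 2005 \emph{New York J. Math.} \textbf{11} 659
\bibitem{dubedat} Dub\'edat J 2005 \emph{Ann. Probab.} \textbf{33} 223
\bibitem{MW} Miller J and Wu H 2017 \emph{Probab. Theory Relat. Fields} \textbf{167} 45
\bibitem{FQS} Friedan D, Qiu Z and Shenker S 1986 \emph{Commun. Math. Phys.} \textbf{107} 535
\bibitem{AB} Ahlfors L and Bers L 1960 \emph{Ann. Math.} \textbf{72} 385
\bibitem{OA} Oshikawa M and Affleck I 1997 \emph{Nucl. Phys.} B \textbf{495} 533
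\bibitem{LCFO} Liu Y, Chepiga N, Fukusumi Y and Oshikawa M 2026 arXiv:2601.16951
\bibitem{IR1} Ikhlef Y and Rajabpour M A 2011 \emph{J. Phys. A: Math. Theor.} \textbf{44} 042001
\end{thebibliography}
\end{document}
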